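\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Der}{\mathrm{Der}}
\newcommand{\vdw}{\mathrm{vdw}}
\newcommand{\VDW}{\mathrm{VDW}}
\newcommand{\Ent}{\mathrm{Ent}_{+}}
\newcommand{\Hom}{\mathrm{Hom}_{+}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf On Newton-like inequalities and tangent exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gurvits's multivariate {\bf Newton Inequalities} for {\bf Strongly Log-Concave} functions, and of the {\bf Van der Waerden} type bounds behind them. A log-concave function is the infimum of its tangent exponentials, and capacity commutes with infima. It is therefore enough to know the capacity of an exponential, or of a power of a linear form in the homogeneous case, and this is given by the inequality of arithmetic and geometric means. No univariate extremal lemma, polarization or passage to coordinate hyperplanes is needed. All the original constants are recovered, and the one for non-homogeneous polynomials is improved to its sharp value. The final section compares the argument with earlier proofs.
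\end{abstract}

\section{Introduction}
The subject of this note is the approximate log-concavity of Taylor coefficients discovered by Gurvits in \cite{newton}, as a continuation of his work on permanents and stable polynomials \cite{hyp}, \cite{all}. Our aim is to derive the main results of \cite{newton} from a single lemma. We mostly keep the notation of that paper.

\begin{definition}
\begin{enumerate}
\item $\Ent(m)$ is the set of entire functions of $m$ variables whose Taylor coefficients at zero are nonnegative, and $\Hom(m,n)$ is its subset of homogeneous polynomials of degree $n$, zero included. We write $x>0$ if all coordinates of $x$ are positive, $\partial_i=\partial/\partial x_i$, and $e_1,\dots,e_m$ for the standard basis.

\item For $R=(r_1,\dots,r_m)\in\Z_+^m$ put $|R|=\sum_j r_j$, $x^R=\prod_j x_j^{r_j}$ and $(x/R)^R=x^R/R^R$, where $0^0=1$. Further,
\[
\Der_f(R)=\partial_1^{r_1}\cdots\partial_m^{r_m}f(0),\qquad
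\vdw(n)=\frac{n!}{n^n},\qquad \VDW(R)=\prod_j\vdw(r_j).
\]

\item We call $f\in\Ent(m)$ log-concave if $f=0$ or $\log f$ is concave on $\{x>0\}$. It is {\bf Strongly Log-Concave} if $f$ and its partial derivatives of all orders are log-concave. (In the homogeneous case these are the Lorentzian polynomials of \cite{BH}.)

\item A polynomial $p\in\Hom(m,n)$ is {\bf H-Stable} if it has no zeros in the domain
$\Omega=\{z\in\mathbb{C}^m:\mathrm{Re}\,z_j>0\mbox{ for all }j\}$.

\item The {\bf Capacity} at $R$ of a nonnegative function $f$ on $\{x>0\}$ is
\[
C_f(R)=\inf_{x>0}\frac{f(x)}{(x/R)^R}.
\]
\end{enumerate}
\end{definition}

For $x>0$, a function $f\in\Ent(m)$ is at least as large as each term of its Taylor series. Hence
\begin{equation}\label{upper}
\Der_f(R)\le \VDW(R)\,C_f(R).
\end{equation}
For {\bf Strongly Log-Concave} $f$, Gurvits proved the reverse bound $\Der_f(R)\ge e^{-|R|}C_f(R)$ \cite[Theorem 3.5, Corollary 3.6]{newton}. His Newton-like inequality \cite[Theorem 4.2]{newton} states that
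\[
\Der_f(Y_0)\ \ge\ e^{-|Y_0|}\prod_{j=1}^{l}\left(\frac{\Der_f(Y_j)}{\VDW(Y_j)}\right)^{a_j}
\]
whenever $Y_0,\dots,Y_l\in\Z_+^m$ and $Y_0=\sum_{j=1}^l a_jY_j$ is a convex combination. Both results have better constants for homogeneous polynomials, and better ones still for sparse {\bf H-Stable} polynomials.

All these versions are proved below, in Theorems \ref{vdw}, \ref{sparse} and \ref{main}. For entire functions the argument fits in one line: if $c_z\exp\ip{s_z}{x}$ is the exponential tangent to $f$ at the point $z$, and $r_i\geq1$, then
\[
e^{-|R|}\,C_f(R)\ =\ \inf_{z>0}c_z s_z^R\ \le\ e^{-(|R|-1)}\,C_{\partial_if}(R-e_i).
\]
Iterating the inequality gives the lower bound on $\Der_f(R)$. The equality exhibits $C_f$ as an infimum of log-affine functions of $R$, and the Newton-like inequality follows.

\section{Exponentials and Powers of Linear Forms}
We treat two cases at the same time.

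\begin{definition}
A class $\mathcal F_n$, its {\bf models} of order $n$, and a constant $\kappa_n$ are defined as follows.
\[
\begin{array}{l|c|c|c}
 & \mathcal F_n & \mbox{model } T(x) & \kappa_n\\ \hline
\mbox{entire case} & \Ent(m) & c\,\exp\ip{s}{x} & e^{-n}\\
\mbox{homogeneous case} & \Hom(m,n) & c\,\ip{s}{x}^n/n! & \vdw(n)
\end{array}
\]
The parameters of a model are a number $c\ge0$ and a vector $s\in\mathbb{R}_+^m$.
\end{definition}

In both cases $\kappa_0=1$. For $n\ge1$ the operator $\partial_i$ maps $\mathcal F_n$ to $\mathcal F_{n-1}$, and it maps the model $(c,s)$ of order $n$ to the model $(cs_i,s)$ of order $n-1$. The next two facts are standard.

\begin{fact}\label{model}
If $T$ is the model $(c,s)$ of order $n$ and $|R|=n$, then $\kappa_nC_T(R)=c\,s^R$.
\end{fact}

\begin{proof}
For $n=0$ this says that $\inf T=c$. For $n\ge1$, apply the inequality of arithmetic and geometric means to the numbers $s_jx_j/r_j$, each taken $r_j$ times, and then use $u\le e^{u-1}$:
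\[
s^R(x/R)^R\ \le\ \big(\ip{s}{x}/n\big)^n\ \le\ \exp\big(\ip{s}{x}-n\big).
\]
After multiplication by $c$, the second or the third term, according to the case, is $\kappa_nT(x)$. So $\kappa_nC_T(R)\ge cs^R$.

If $s^R>0$, put $x_j=r_j/s_j$ when $r_j>0$ and let the other coordinates tend to $0$. All three terms tend to $1$, which gives equality. If $s^R=0$, then $T$ is independent of some $x_j$ with $r_j>0$, and $x_j\to\infty$ gives $C_T(R)=0$.
\end{proof}

\begin{fact}\label{tangent}
Let $f\in\mathcal F_n$ be log-concave. For every $z>0$ there is a model $T_z$ of order $n$ such that $f(x)\le T_z(x)$ for all $x>0$, with equality at $x=z$.
\end{fact}

\begin{proof}
If $f$ is constant, take $T_z=f$. Otherwise put $s=\nabla f(z)/f(z)\in\mathbb{R}_+^m$. The function $\log f$ lies below its tangent plane, so
\[
f(x)\le f(z)\exp\ip{s}{x-z}.
\]
This settles the entire case, with $T_z$ independent of $n$. In the homogeneous case $\ip{s}{z}=n$ by Euler's identity. Thus $f(x)\le f(z)$ whenever $\ip{s}{x}=n$, and scaling gives $f(x)\le f(z)(\ip{s}{x}/n)^n$ for all $x>0$.
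\end{proof}

\section{Van der Waerden Type Lower Bounds}

\subsection{Strongly Log-Concave functions}
Everything else in the paper is a consequence of the following lemma.

\begin{lemma}\label{key}
Let $f\in\mathcal F_n$ be log-concave, let $(c_z,s_z)$ be the parameters of $T_z$, and let $|R|=n$. Then
\begin{equation}\label{dual}
\kappa_nC_f(R)=\inf_{z>0}c_zs_z^R ,
\end{equation}
and for every $i$ with $r_i\ge1$,
\begin{equation}\label{step}
\kappa_nC_f(R)\le\kappa_{n-1}C_{\partial_if}(R-e_i).
\end{equation}
\end{lemma}

\begin{proof}
The function $T_z-f$ has an interior minimum at $z$, so $\partial_if(z)=\partial_iT_z(z)$. Hence, on $\{x>0\}$,
\[
f=\inf_{z>0}T_z,\qquad \partial_if\ge\inf_{z>0}\partial_iT_z
\]
(at the point $x$, take $z=x$). The infimum over $z$ commutes with the infimum over $x$ that defines the capacity. Therefore
\[
C_f(R)=\inf_{z>0}C_{T_z}(R),\qquad
C_{\partial_if}(R-e_i)\ge\inf_{z>0}C_{\partial_iT_z}(R-e_i).
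\]
By Fact \ref{model}, both $\kappa_nC_{T_z}(R)$ and $\kappa_{n-1}C_{\partial_iT_z}(R-e_i)$ equal $c_zs_z^R$.
\end{proof}

\begin{theorem}\label{vdw}
Let $f\in\Ent(m)$ be {\bf Strongly Log-Concave}, and let $R\in\Z_+^m$, $|R|=n$.
\begin{enumerate}
\item $\Der_f(R)\ge e^{-n}\,C_f(R)$.
\item If $f\in\Hom(m,n)$, then $\Der_f(R)\ge\vdw(n)\,C_f(R)$.
\item The bound in item 2 also holds if $f$ is any polynomial of total degree at most $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $q=\partial_1^{r_1}\cdots\partial_m^{r_m}f$. Applying (\ref{step}) $n$ times gives items 1 and 2:
\[
\kappa_nC_f(R)\le C_q(0)=\inf_{x>0}q(x)=\Der_f(R).
\]
For item 3, let $p$ be the homogeneous part of $f$ of degree $n$. The polynomials $\lambda^{-n}f(\lambda x)$ are {\bf Strongly Log-Concave} and bounded below by $C_f(R)(x/R)^R$. They tend to $p$ coefficientwise as $\lambda\to\infty$, so $p$ has both properties too. Now apply item 2 to $p$ and note that $\Der_p(R)=\Der_f(R)$.
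\end{proof}

\begin{remark}
By Fact \ref{model}, the models give equality, so all three constants are sharp. For $R=(1,\dots,1)$, Theorem \ref{vdw} together with (\ref{upper}) is \cite[Theorem 3.5]{newton}, except that the constant in item 3 is stated there as $\prod_{k=1}^nL(k)$, where $L(k)^{-1}=\inf_{t>0}t^{-1}\sum_{j=0}^kt^j/j!$. To compare the two, put
\[
g(k)=\frac{\vdw(k)}{\vdw(k-1)}=\left(\frac{k-1}{k}\right)^{k-1}.
\]
Then $L(k)^{-1}\ge\inf_{t>0}t^{-1}(1+t/k)^k=g(k)^{-1}$, so $\prod_{k=1}^nL(k)\le\vdw(n)$. The inequality is strict for $n\ge2$, because $L(2)=(1+\sqrt2)^{-1}<g(2)$.
\end{remark}

\subsection{Sparse H-Stable polynomials}
The sparse bound comes from applying Lemma \ref{key} to a form in two variables. We need some classical properties of stable polynomials, which go back to G{\aa}rding \cite{gar}, and include their proofs for completeness.

\begin{fact}\label{stable}
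Let $p$ be {\bf H-Stable}. For $x>0$ and $v\in\mathbb{R}^m$, all roots of $t\mapsto p(x+tv)$ are real. Each $\partial_ip$ is zero or {\bf H-Stable}, and $p$ is {\bf Strongly Log-Concave}.
\end{fact}

\begin{proof}
If $t$ is not real, choose $\lambda=\pm\sqrt{-1}\,\bar t$ with $\mathrm{Re}\,\lambda>0$. Then $\lambda(x+tv)\in\Omega$, so $p(x+tv)\ne0$ by homogeneity. Thus $p(x+tv)=p(x)\prod_j(1+\mu_jt)$ with real $\mu_j$. The second derivative of its logarithm at $t=0$ is $-\sum_j\mu_j^2\le0$, so $p$ is log-concave.

For $z\in\Omega$ we have $(\partial_ip/p)(z)=\sum_\rho(z_i-\rho)^{-1}$, where $\rho$ runs over the roots of $p$ in the $i$th variable, the others being fixed. These roots satisfy $\mathrm{Re}\,\rho\le0$, so $\mathrm{Re}(\partial_ip/p)\ge0$ on $\Omega$. By the open mapping theorem, $\partial_ip/p$ vanishes everywhere or nowhere in $\Omega$. The last claim follows by induction.
\end{proof}

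\begin{theorem}\label{sparse}
Let $p\in\Hom(m,n)$ be {\bf H-Stable} and of degree at most $k$ in each variable, where $1\le k\le n$. Then for $|R|=n$,
\[
\Der_p(R)\ge g(k)^{n-k}\,\vdw(k)\,C_p(R).
\]
\end{theorem}

\begin{proof}
We claim that if $r=r_i\ge1$, then
\begin{equation}\label{kstep}
g(k)\,C_p(R)\le C_{\partial_ip}(R-e_i).
\end{equation}
If $r>k$, then $x_i\to\infty$ shows that the left side is zero. Otherwise fix $x_j>0$ for $j\ne i$, and let $h(t)$ be $p$ as a function of $t=x_i$. Its roots are real and nonpositive, so $H(t,w)=w^kh(t/w)$ is a product of $k$ linear forms with nonnegative coefficients. In particular $H$ is log-concave. Apply (\ref{step}) to $H$ at $(r,k-r)$. Since
\[
C_H(r,k-r)=(k-r)^{k-r}C_h(r),\qquad C_{\partial_1H}(r-1,k-r)=(k-r)^{k-r}C_{h'}(r-1),
\]
the result is $g(k)C_h(r)\le C_{h'}(r-1)$. Dividing by $\prod_{j\ne i}(x_j/r_j)^{r_j}$ and taking the infimum over the $x_j$ gives (\ref{kstep}).

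Use (\ref{kstep}) $n-k$ times. This is allowed by Fact \ref{stable}, the inequality being trivial for the zero polynomial. Then apply item 2 of Theorem \ref{vdw} to the resulting derivative of degree $k$.
\end{proof}

\section{Newton Inequalities in Several Variables}

\begin{theorem}[Gurvits {\cite[Theorem 4.2]{newton}}]\label{main}
Let $Y_0,\dots,Y_l\in\Z_+^m$ satisfy $Y_0=\sum_{j=1}^la_jY_j$, where $a_j\ge0$ and $\sum_{j=1}^la_j=1$. The inequality
\begin{equation}\label{newt}
\Der_f(Y_0)\ \ge\ K\prod_{j=1}^l\left(\frac{\Der_f(Y_j)}{\VDW(Y_j)}\right)^{a_j}
\end{equation}
holds in each of the following situations.
\begin{enumerate}
\item $f\in\Ent(m)$ is {\bf Strongly Log-Concave}, and $K=e^{-|Y_0|}$.
\item $f\in\Hom(m,n)$ is {\bf Strongly Log-Concave}, and $K=\vdw(n)$.
\item $f\in\Hom(m,n)$ is {\bf H-Stable} of degree at most $k$ in each variable, $1\le k\le n$, and
$K=\left(\frac{k-1}{k}\right)^{(k-1)(n-k)}\vdw(k)$.
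\end{enumerate}
\end{theorem}

\begin{proof}
Discard the indices with $a_j=0$. In items 2 and 3 we may assume that $|Y_j|=n$ for all $j$, since otherwise the right side of (\ref{newt}) is zero.

By (\ref{dual}), $C_f(Y)$ is the infimum over $z$ of $c_z(e\,s_z)^Y$ in item 1, and of $c_zs_z^Y/\vdw(n)$ in items 2 and 3. The value of each of these functions at $Y_0$ is the weighted geometric mean of its values at $Y_1,\dots,Y_l$. Together with Theorem \ref{vdw} or \ref{sparse}, this gives
\[
\Der_f(Y_0)\ \ge\ K\,C_f(Y_0)\ \ge\ K\prod_{j=1}^lC_f(Y_j)^{a_j},
\]
and (\ref{upper}) finishes the proof.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.3]{newton}}]
If $f$ is {\bf Strongly Log-Concave}, then its support $\{R:\Der_f(R)>0\}$ contains every integer point of its convex hull.
\end{corollary}

\section{Comments and a Remaining Question}
\begin{enumerate}
\item The proof of Theorem \ref{main} in \cite{newton} has four stages.
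\begin{enumerate}
\item A univariate lemma compares $h'(0)$ with $\inf_{t>0}h(t)/t$, separately for each class of functions.
\item An induction differentiates in one variable and sets it to zero. It reaches only $R=(1,\dots,1)$.
\item Other $R$ are reduced to this one by polarization: $x_i$ is replaced by a sum of $r_i$ new variables, and one checks that the class and the capacity are preserved.
\item The log-concavity of $C_f$ is proved by a further argument.
\end{enumerate}
The sparse case also quotes the generalized Schrijver inequality of \cite{all}. Here Lemma \ref{key} does the work of all four stages and also yields the quoted inequality. For $R=(1,\dots,1)$ alone, stages (a) and (b) are about as short as our argument. The saving is that general $R$ and the log-concavity of $C_f$ now cost nothing extra.

\item Later proofs of bounds of this type take other routes. Stages (a) and (b) are followed for permanents in \cite{LS}, and for stable polynomials in the recent \cite{lavi}. Br\"and\'en, Leake and Pak \cite{BLP} and Schweitzer \cite{schw} treat general $R$ for polynomials by removing one variable at a time. They use closure properties of Lorentzian polynomials and a univariate bound for log-concave sequences, which Schweitzer proves by dominating the coefficients by binomial ones. Gurvits and Leake \cite{GL1} obtain capacity bounds for general operators preserving real stability.

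\item The relaxation $C_f$, its use for Newton-like inequalities, and the idea of following capacity through successive derivatives are due to Gurvits \cite{all}, \cite{newton}. The homogeneous cases of Facts \ref{model} and \ref{tangent} appear in \cite[\S2.3]{GL1} and \cite[\S9.1]{GL2}, respectively. The closest precursor of Lemma \ref{key} that we know is \cite[Lemma 2.12]{hyp}, from the analysis of Sinkhorn scaling. It amounts to the inequality ``$\le$'' in (\ref{dual}) for {\bf H-Stable} polynomials and $R=(1,\dots,1)$. What we have not seen elsewhere is the observation that one family of tangent models both computes the capacity of $f$ and bounds that of $\partial_if$.

\item Since $\Der_{T_z}(R)=c_zs_z^R$, items 1 and 2 of Theorem \ref{vdw} can be written with no constant and no capacity:
\[
\Der_f(R)\ \ge\ \inf_{z>0}\Der_{T_z}(R).
\]
In words, although every tangent model lies above $f$, each Taylor coefficient of $f$ is at least the infimum of the corresponding coefficients of these models.

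\item Gurvits asked for the asymptotically best constants in Theorem \ref{main}. Our proof gives the same constants as his and does not answer this question. For Lorentzian forms in three variables, the optimal constants in multiplicative coefficient inequalities have recently been determined in \cite{BRS}.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BRS} A. Bathija, P. Rohatgi and D. Soskin, Bounded ratios for Lorentzian polynomials, arXiv:2609.05341.

\bibitem{BH} P. Br\"and\'en and J. Huh, Lorentzian polynomials, {\it Ann. of Math.} 192 (2020), 821--891.

\bibitem{BLP} P. Br\"and\'en, J. Leake and I. Pak, Lower bounds for contingency tables via Lorentzian polynomials, arXiv:2008.05907.

\bibitem{gar} L. G{\aa}rding, An inequality for hyperbolic polynomials, {\it J. Math. Mech.} 8 (1959), 957--965.

\bibitem{hyp} L. Gurvits, Combinatorial and algorithmic aspects of hyperbolic polynomials, arXiv:math/0404474.

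\bibitem{all} L. Gurvits, Van der Waerden/Schrijver-Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, {\it Electron. J. Combin.} 15 (2008), R66.

\bibitem{newton} L. Gurvits, On multivariate Newton-like inequalities, arXiv:0812.3687.

\bibitem{GL1} L. Gurvits and J. Leake, Counting matchings via capacity preserving operators, arXiv:1804.04351.

\bibitem{GL2} L. Gurvits and J. Leake, Capacity lower bounds via productization, arXiv:2007.08390.

\bibitem{LS} M. Laurent and A. Schrijver, On Leonid Gurvits's proof for permanents, {\it Amer. Math. Monthly} 117 (2010), 903--911.

\bibitem{lavi} Y. Lavi, The Marcus-Minc transform inequality, arXiv:2609.29262.

\bibitem{schw} \'A. Schweitzer, Capacity of Lorentzian polynomials and distance to binomial distributions, arXiv:2011.14406.
\end{thebibliography}

\end{document}
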